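\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Quandle Colorings, Rim Surgery and Indecomposable Non-orientable Surface-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct indecomposable non-orientable surface-knots in the $4$-sphere of every genus and of every normal Euler number allowed by the Whitney--Massey theorem. Thus neither an odd genus nor a non-zero normal Euler number forces a surface-knot to split off a projective plane, knotted or not. The examples come from rim surgery along links in thickened surfaces, which are found by means of quandle colorings. They remain indecomposable in a stable sense.
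\end{abstract}

\section{Introduction}

A surface-knot is a closed connected surface smoothly embedded in $S^4$. It is {\it indecomposable} if it is not a connected sum of two surface-knots neither of which is a $2$-sphere. Livingston \cite{Liv88} proved that there are indecomposable orientable surface-knots of every genus. A non-orientable surface-knot has two basic invariants, the genus $h$ (the number of cross-caps) and the normal Euler number $e$. By the Whitney--Massey theorem \cite{Massey},
\[
e\in\{-2h,\,-2h+4,\,\dots,\,2h\},
\]
and we call such a pair $(h,e)$ {\it admissible}. Indecomposable Klein bottles with $e=0$ appear in the work of Yoshikawa \cite{Yoshikawa}, Lidman and Piccirillo \cite{LP}, and Meier \cite{Meier}. Recently Hughes, Kim, Miller and Nahm \cite{HKMN} disproved the Kinoshita conjecture by constructing a projective plane $R$ with no standard projective plane as a summand; see also \cite{BM}. They showed that the Klein bottle $R\#R$, with $e=\pm4$, has no such summand either, but it is of course decomposable. As far as we know, no indecomposable surface-knot has been found with $h\geq 2$ and $e\neq0$, and in particular none of odd genus $h\geq3$. So it has remained possible that a non-zero normal Euler number always comes from projective plane summands, provided that they are allowed to be knotted.

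In this paper we settle the existence problem in all cases. For every admissible pair $(h,e)$ there are infinitely many indecomposable surface-knots of genus $h$ and normal Euler number $e$ (Theorem~\ref{thm:main}). The obstruction is topological. Moreover, no addition of standard tori and projective planes turns our examples into connected sums of surface-knots of larger Euler characteristic. They are also stably irreducible in the sense of \cite{LP,Liv85}.

The result follows from a theorem on the peripheral homomorphism, which is the map from the fundamental group of the boundary of the exterior to the knot group. We show that any surface-knot can be modified so that the kernel of this map contains only powers of the meridian, while the genus, the normal Euler number and the order of the meridian are kept (Theorem~\ref{thm:faithful}). As a second application, for every even $e$ we obtain non-orientable surface-knots of large genus whose peripheral homomorphisms are injective (Theorem~\ref{thm:orders}).

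The modification is the rim surgery of Fintushel and Stern \cite{FS}, with a simple closed curve on the surface replaced by a link in the thickened surface. The closest earlier construction is that of \cite{HKMN}, where knot surgery is applied to a torus made from a particular $4$-braid. The idea that such a surgery can enlarge the peripheral subgroup of a non-orientable surface is due to them. What we add is a way to produce a suitable link on an arbitrary surface. We embed the surface group in the associated group of a quandle, and realize this embedding by a colored diagram.

The sections are arranged in the following way. In \S\ref{sec:peripheral} we relate peripheral groups to connected sums. In \S\ref{sec:colorings} we construct the links by using quandle colorings. Rim surgery along a link is defined in \S\ref{sec:surgery}, and its effect on the peripheral group is computed in \S\ref{sec:after}. The applications are proved in \S\ref{sec:applications}.

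\section{Peripheral groups of surface-knots}\label{sec:peripheral}

The sphere $S^4$ is oriented. For a surface-knot $F$, let $N(F)$ be a tubular neighborhood, and put $G(F)=\pi_1(S^4\setminus F)$. The inclusion and the bundle projection induce homomorphisms
\[
\iota_F:\pi_1(\partial N(F))\to G(F)\quad\text{and}\quad p_*:\pi_1(\partial N(F))\to\pi_1(F).
\]
The map $p_*$ is onto, and its kernel is the cyclic group generated by a meridian $m$. We write $m$ also for $\iota_F(m)$. The {\it order of the meridian} is its order in $G(F)$, where infinite order is counted as order $0$, as in \cite{Yoshikawa}. It is even, since $m$ generates $H_1(S^4\setminus F)$, which is $\Z$ or $\Z/2\Z$.

Let $P(F)$ be the image of $\iota_F$, and put
\[
\overline P(F)=P(F)/\langle m\rangle\cong\pi_1(F)/p_*(\Ker\iota_F).
\]

\begin{definition}
A surface-knot $F$ is {\it peripherally faithful} if $\Ker\iota_F\subset\langle m\rangle$, that is, if the natural map $\pi_1(F)\to\overline P(F)$ is an isomorphism.
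\end{definition}

\begin{example}
(1) A connected sum $U$ of standard spheres, tori and projective planes is called {\it unknotted}. The group $G(U)$ is generated by $m$, so $\overline P(U)$ is trivial. Every admissible pair $(h,e)$ is realized by an unknotted surface.

(2) Tori for which $\iota_F$ is injective were found by Kanenobu and Kazama \cite{KaKa}; see also \cite{Baykur}. They are peripherally faithful.

(3) For the projective plane $R$ of \cite{HKMN}, the kernel of $\iota_R$ is the center $\langle m^2\rangle$ of the quaternion group $\pi_1(\partial N(R))$. Thus $R$ is peripherally faithful.
\end{example}

A locally flat surface has a normal bundle \cite[\S9.3]{FQ}, and $\pi_1(\partial N(F))$ is the fundamental group of the end of $S^4\setminus F$. Hence the notions above are topological. In the next two statements the summands may be locally flat, and equivalence may be taken to be homeomorphism of pairs.

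\begin{proposition}\label{prop:indec}
A peripherally faithful surface-knot is indecomposable.
\end{proposition}

\begin{proof}
Suppose that $F=F_1\#F_2$, where neither $F_i$ is a sphere. The splitting $3$-sphere meets $F$ in a trivial knot $\gamma$. The preferred longitude of $\gamma$ bounds a disk in this $3$-sphere which misses $F$, so $\gamma$ represents an element of $p_*(\Ker\iota_F)$. The simple closed curve $\gamma$ bounds no disk in $F$, and therefore this element is non-trivial.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $F$ be a peripherally faithful non-orientable surface-knot whose meridian has order $2$, and let $U$ be unknotted. If $F\#U$ is equivalent to $F_1\#\cdots\#F_r$, then for some $i$ the group $\overline P(F_i)$ maps onto $\pi_1(F)$. This $F_i$ is not unknotted, and $\chi(F_i)\leq\chi(F)$.
\end{proposition}

In particular $F$ is {\it stably irreducible}: if $F\#U$ is equivalent to $F'\#U'$ with $U$ and $U'$ unknotted, then $\chi(F')\leq\chi(F)$. The proposition rests on the following lemma.

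\begin{lemma}\label{lem:sum}
Suppose that the meridian of $F_1\#\cdots\#F_r$ has order $2$. Let $P_i$ be the image of $P(F_i)$ in $G_i=G(F_i)/\ncl{m^2}$. Then
\[
\overline P(F_1\#\cdots\#F_r)\cong (P_1/\langle m\rangle)*\cdots*(P_r/\langle m\rangle).
\]
\end{lemma}

\begin{proof}
By van Kampen's theorem, the group of the sum is obtained from the free product of the $G(F_i)$ by identifying the meridians, and its peripheral subgroup is generated by the images of the $P(F_i)$. We have $m^2=1$ in this group, and $m$ has order exactly $2$ in each $G_i$. So the group is the free product of the $G_i$ amalgamated along $\langle m\rangle\cong\Z/2\Z$. By the normal form theorem, the $P_i$ generate their own amalgamated product along $\langle m\rangle$. Dividing by $\langle m\rangle$, which is normal in each $P_i$, we obtain the formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
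The meridian of $F\#U$ has order $2$. Apply Lemma~\ref{lem:sum} to both decompositions. The first gives $\overline P(F\#U)\cong\pi_1(F)$. The second expresses this group as a free product of quotients of the $\overline P(F_i)$. A closed surface group is not a non-trivial free product, so one of the factors is the whole group. For this $i$ the group $\overline P(F_i)$ is non-trivial and $\pi_1(F_i)$ maps onto $\pi_1(F)$. Comparing first homology groups mod $2$, we have $2-\chi(F_i)\geq2-\chi(F)$.
\end{proof}

\section{Quandle colorings of diagrams on closed surfaces}\label{sec:colorings}

Let $\Sigma$ be a closed connected surface, orientable or not, and let $I=[0,1]$. For a link $L$ in $\Sigma\times(0,1)$, put
\[
\Pi(L)=\pi_1(\Sigma\times I\setminus L)/\ncl{\pi_1(\Sigma\times\{1\})}.
\]
When $\Sigma$ is orientable, this is the group of the virtual link represented by $L$, cf.\ \cite{KK}.

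\begin{definition}\label{def:full}
A link $L$ is {\it full} if it satisfies the following conditions.
\begin{itemize}
\item[(L1)] Each component $L_i$ is an orientation-preserving loop, so that its tubular neighborhood $V_i$ is a solid torus.
\item[(L2)] The map $\pi_1(\Sigma\times\{0\})\to\Pi(L)$ is injective.
\item[(L3)] For each $i$, the map $\pi_1(\partial V_i)\to\Pi(L)$ is injective.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:full}
For every closed connected surface $\Sigma$, there is a full link in $\Sigma\times(0,1)$.
\end{theorem}

Recall that a {\it quandle} \cite{FR,Joyce,Matveev} is a set $X$ with an operation $(x,y)\mapsto x^y$ such that, for each $y$, the map $x\mapsto x^y$ is a bijection which preserves the operation and fixes $y$. Its {\it associated group} $G_X$ has a generator $[x]$ for each $x\in X$ and the relations
\begin{equation}\label{eq:relation}
[x]\,[y]=[y]\,[x^y]\qquad(x,y\in X).
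\end{equation}

By a {\it diagram} $D$ on $\Sigma$ we mean a generic immersion of finitely many circles, with over-under information at the crossings and with a normal orientation along each circle. It represents a link $L$ in $\Sigma\times(0,1)$, the over-strands having the larger $I$-coordinate. Because of the normal orientations, $L$ satisfies (L1). An {\it $X$-coloring} of $D$ labels the arcs by elements of $X$ according to the usual rule: if the over-arc at a crossing has color $y$, and its normal points away from an under-arc of color $x$, then the other under-arc has color $x^y$.

Fix a base point in $\Sigma\setminus D$. Along a based loop in general position we read a word, writing $[x]$ when the loop crosses an arc of color $x$ in the normal direction and $[x]^{-1}$ when it crosses in the opposite direction. The next two lemmas are forms of the correspondence between colored diagrams and maps to the rack space \cite{FRS}. We give the proofs, since $\Sigma$ may be non-orientable.

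\begin{lemma}\label{lem:reading}
An $X$-coloring of $D$ determines a homomorphism $\Pi(L)\to G_X$ which sends each loop in $\Sigma\times\{0\}$ to the word read along it.
\end{lemma}

\begin{proof}
Consider the union of the segments $\{z\}\times[0,s)$ for $(z,s)\in L$, and call its intersection with $\Sigma\times I\setminus L$ the curtain. It is an immersed surface with one double segment below each crossing. Its pieces inherit colors and normal orientations from the arcs. So we can read a word along any generic loop in $\Sigma\times I\setminus L$.

During a generic homotopy the word changes in two ways. At a tangency with the curtain, a cancelling pair appears or disappears. When the loop passes a double segment, the word changes by the word read around that segment. Up to cyclic permutation and inversion, this is $[x][y][x^y]^{-1}[y]^{-1}$, which is trivial by \eqref{eq:relation}. Hence we have a homomorphism $\pi_1(\Sigma\times I\setminus L)\to G_X$. It factors through $\Pi(L)$ because the curtain misses $\Sigma\times\{1\}$.
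\end{proof}

We call the composite $\pi_1(\Sigma\times\{0\})\to\Pi(L)\to G_X$ the {\it holonomy} of the colored diagram.

\begin{lemma}\label{lem:realize}
Every homomorphism $\psi:\pi_1(\Sigma)\to G_X$ is the holonomy of an $X$-colored diagram on $\Sigma$.
\end{lemma}

\begin{proof}
Decompose $\Sigma$ into a $0$-handle containing the base point, some $1$-handles, and one $2$-handle $\sigma$. Let $g_j$ be the generator of $\pi_1(\Sigma)$ running along the $j$th $1$-handle, and write $\psi(g_j)$ as a word $w_j$ in the letters $[x]^{\pm1}$. In this handle draw one parallel copy of the cocore for each letter of $w_j$, with colors and normals chosen so that $g_j$ reads $w_j$.

The word $w$ read along $\partial\sigma$ is the defining relator of $\pi_1(\Sigma)$ with $w_j$ substituted for $g_j$. Since $\psi$ is a homomorphism, $w$ is trivial in $G_X$. Therefore $w$ can be changed into the empty word by finitely many steps of the following kinds:
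\begin{itemize}
\item[(a)] insertion or deletion of $[x][x]^{-1}$ or $[x]^{-1}[x]$;
\item[(b)] replacement of $[x][y]$ by $[y][x^y]$, or the reverse.
\end{itemize}
Mark the successive words on concentric circles in $\sigma$. In the annulus between two consecutive circles, join the unchanged letters by disjoint arcs. For a step (a), join the two cancelling letters by an arc. For a step (b), draw one crossing whose over-arc joins the two letters $[y]$. In each case the normal orientations extend along the strands, and the coloring rule holds. The innermost word is empty, so we obtain a colored diagram on $\Sigma$. Its holonomy sends $g_j$ to $w_j$.
\end{proof}

A group is {\it acyclic} if its reduced integral homology vanishes. We use the following known fact.
\begin{itemize}
\item[(G1)] Every group is a subgroup of a group which is simple and acyclic.
\end{itemize}
Indeed, every group embeds in an algebraically closed group, and such groups are simple \cite[Chapter IV, \S8]{LS} and acyclic \cite{BDH}.

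\begin{lemma}\label{lem:embed}
Every group $H$ embeds in the associated group of some quandle.
\end{lemma}

\begin{proof}
By (G1), there is a group $\Gamma\supset H$ with $H_1(\Gamma)=H_2(\Gamma)=0$. Let $X$ be $\Gamma$ with the operation $x^y=y^{-1}xy$. There is an epimorphism $\varepsilon:G_X\to\Gamma$ with $\varepsilon([x])=x$. By \eqref{eq:relation},
\[
g^{-1}[x]\,g=[\varepsilon(g)^{-1}x\,\varepsilon(g)]\qquad(g\in G_X,\ x\in X),
\]
so $\Ker\varepsilon$ is central. The universal coefficient theorem gives $H^2(\Gamma;\Ker\varepsilon)=0$. Thus the central extension splits, and $\Gamma$ embeds in $G_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Lemmas~\ref{lem:realize} and \ref{lem:embed}, there is a colored diagram $D'$ on $\Sigma$ whose holonomy is injective. The holonomy factors through $\Pi(L')$, where $L'$ is the link of $D'$. So $L'$ satisfies (L1) and (L2).

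For each component of $D'$, add a small meridional circle which passes once over it and once under it and meets nothing else. We call the component and this circle partners of each other. Let $D$ be the new diagram and $L$ its link. Condition (L1) still holds. So does (L2), since the inclusion induces a map $\Pi(L)\to\Pi(L')$ compatible with the maps from $\pi_1(\Sigma\times\{0\})$.

To check (L3), let $X$ be the set of components of $L$ with the trivial operation $x^y=x$, and color each arc of $D$ by its own component. The group $G_X$ is free abelian on $X$. The homomorphism of Lemma~\ref{lem:reading} sends a meridian of $L_i$ to $\pm[L_i]$. Since $L_i$ passes exactly once under its partner, it sends a longitude of $L_i$ to an element in which the partner has coefficient $\pm1$. These two elements are linearly independent, which proves (L3).
\end{proof}

\begin{remark}
When the colors at every crossing commute, the holonomy is a label-reading homomorphism of the kind used by Crisp and Wiest \cite{CW} to embed surface groups in right-angled Artin groups. The non-orientable surface groups of genus $1$, $2$ and $3$ admit no such embedding. General quandles treat all genera at once. For the projective plane, $\Gamma$ in Lemma~\ref{lem:embed} can be the binary icosahedral group.
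\end{remark}

\section{Rim surgery along a link}\label{sec:surgery}

Let $F_0$ be a surface-knot with underlying surface $\Sigma$. Give its normal bundle $\nu$ a metric, and identify a tubular neighborhood with the disk bundle of radius $2$. Let $E_0$ be the closure of its complement. Let $N$ be the disk bundle of radius $1$, and $p:Y\to\Sigma$ the unit circle bundle. Identifying the shell between the radii $1$ and $2$ with $Y\times I$, we have
\[
S^4=N\cup_{Y\times\{0\}}(Y\times I)\cup_{Y\times\{1\}}E_0 .
\]
Put $q=p\times{\rm id}:Y\times I\to\Sigma\times I$.

Let $L=L_1\cup\dots\cup L_k$ be a link in $\Sigma\times(0,1)$ satisfying (L1), with generic projection to $\Sigma$. Identify each $V_i$ with $V=D^2\times S^1$, and put $T=\partial V$. Since $w_1(\nu)=w_1(\Sigma)$, the pull-back of $\nu$ to $V_i$ is orientable and hence trivial. An orthonormal trivialization gives an identification
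\[
q^{-1}(V_i)=S^1\times V,
\]
in which the first factor is a meridian of $F_0$.

For a knot $K$ in $S^3$, let $\tau_K:B^2\times S^1\to S^3$ be an orientation-preserving parametrization of a tubular neighborhood with the preferred framing, and let $E(K)$ be the exterior. The map $\tau_K\times{\rm id}:B^2\times T\to S^3\times S^1$ identifies $S^1\times T$ with $\partial E(K)\times S^1$. For the trivial knot $O$, this identification extends to $S^1\times V=E(O)\times S^1$.

\begin{definition}
Remove the interior of each $q^{-1}(V_i)$ from $S^4$, and glue in a copy of $E(K)\times S^1$ along $S^1\times T$. Denote the resulting manifold by $W$. We say that $(W,F_0)$ is obtained by {\it rim surgery along $L$ with the knot $K$}.
\end{definition}

Thus a meridian of $K$ is glued to a meridian of $F_0$, and a preferred longitude of $K$ to a meridian of $L_i$. When $L$ projects to a simple closed curve, this is the rim surgery of \cite{FS}.

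\begin{theorem}\label{thm:sphere}
The pair $(W,F_0)$ is diffeomorphic to $(S^4,F)$ for a surface-knot $F$ which has the same normal Euler number as $F_0$.
\end{theorem}

The proof uses a local form of the fact that rim surgery does not change the ambient manifold, cf.\ \cite{FS}. Let $\Delta$ be a disk in $T$, let $T^\circ=T\setminus\Int\Delta$, and let $j_K$ be the restriction of $\tau_K\times{\rm id}$ to $B^2\times T^\circ$. The closure of the complement of its image in $S^3\times S^1$ is
\[
Z_K=(E(K)\times S^1)\cup_{S^1\times\Delta}(B^2\times\Delta).
\]
We identify $\partial Z_K$ with $\partial(B^2\times T^\circ)$ by $j_K$. Corners are rounded as usual.

\begin{lemma}\label{lem:local}
There is a diffeomorphism $Z_K\to Z_O$ which is the identity on the boundary.
\end{lemma}

\begin{proof}
By the isotopy extension theorem, it suffices to show that $j_K$ and $j_O$ are isotopic. After an isotopy of $\Delta$, we may assume that $T^\circ$ is the union of an annulus $(S^1\setminus\Int J)\times S^1$ and a band $J\times J'$, where $J$ and $J'$ are arcs and $J'$ is short. We may also assume that $\tau_K$ and $\tau_O$ agree over $S^1\setminus\Int J$, and that there is a $3$-ball $b$ which meets each of the two tubular neighborhoods exactly in the part over $J$. Then $j_K$ and $j_O$ differ only on the $4$-dimensional $1$-handle $B^2\times J\times J'$. Up to isotopy fixing its ends, this handle is determined by its core, which is an arc in $b\times\{{\rm pt}\}$, together with a normal framing.

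The knotted core can be changed into the unknotted one by crossing changes in $b$. Each of them is realized by an isotopy of the framed arc in $b\times S^1$, which pushes one strand in the $S^1$-direction. It changes the self-linking number of the framed knot in $S^3$ by $\pm2$. So the framed core of $j_K$ is isotopic to the core of $j_O$, with a framing which differs from that of $j_O$ by an even number of full twists. These twists are trivial in $\pi_1(SO(3))\cong\Z/2\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
For each $i$, choose a point of the projection of $L_i$ which is not a crossing, and flatten the underside of $V_i$ over it. Taking the $V_i$ thin, we obtain disjoint disks $\delta_i\subset\Sigma$ and numbers $s_i$ such that $\Delta_i=\delta_i\times\{s_i\}$ lies in $\partial V_i$, and $\delta_i\times[0,s_i)$ misses all the $V_j$.

The normal vectors over $\delta_i$ of length at most $1+s_i$ form a copy of $B^2\times\Delta_i$. It meets $\bigcup_jq^{-1}(V_j)$ exactly in $S^1\times\Delta_i$. Hence
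\[
Z_i=q^{-1}(V_i)\cup(B^2\times\Delta_i)\qquad(i=1,\dots,k)
\]
are disjoint copies of $Z_O$ in $S^4$. The surgery replaces each of them by $Z_K$, glued by the identity of the boundary. By Lemma~\ref{lem:local}, there is a diffeomorphism $\Phi:W\to S^4$ which is the identity outside these copies of $Z_K$. Put $F=\Phi(F_0)$.

Orient $W$ so that it agrees with $S^4$ on $S^4\setminus\bigcup_iq^{-1}(V_i)$. This set is connected and contains $N$ and $E_0$. Since $\Phi$ is the identity on $E_0$, it preserves the orientation. So it maps $N$ onto a tubular neighborhood of $F$ preserving the orientation, and the normal Euler numbers agree.
\end{proof}

Note that $F_0$ passes through each $Z_i$, so that $F$ need not be equivalent to $F_0$.

\section{Peripheral groups after rim surgery}\label{sec:after}

\begin{theorem}\label{thm:faithful}
Let $F_0$ be a surface-knot whose meridian has order $n$. There is a surface-knot $F$ with the following properties.

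{\rm (1)} $F$ is homeomorphic to $F_0$ and has the same normal Euler number.

{\rm (2)} $\Ker\iota_F=\langle m^n\rangle$. In particular, $F$ is peripherally faithful and its meridian has order $n$.

{\rm (3)} $G(F)$ maps onto $G(F_0)$.
\end{theorem}

We first choose the knot to be used in the surgery.

\begin{lemma}\label{lem:knot}
Let $K$ be the $(3,7)$-torus knot, with meridian $\mu$ and preferred longitude $\lambda$. Let $n=0$ or $n\geq2$, and put $\Lambda_n=\pi_1(E(K))/\ncl{\mu^n}$. Then the kernel of $\pi_1(\partial E(K))\to\Lambda_n$ is $\langle\mu^n\rangle$.
\end{lemma}

\begin{proof}
For $n=0$ this holds because $K$ is non-trivial. Let $n\geq2$. The kernel of the abelianization $\Lambda_n\to\Z/n\Z$ is the fundamental group of the $n$-fold cyclic branched cover of $K$, and $\lambda$ is represented there by the branch curve. By \cite{Milnor}, this cover is the Brieskorn manifold $M(3,7,n)$, the branch curve is a fiber of its Seifert fibration, and its fundamental group is infinite since $1/3+1/7+1/n<1$. In a Seifert manifold with infinite fundamental group, every fiber has infinite order \cite[\S3]{Scott}. Thus $\lambda$ has infinite order in $\Lambda_n$.

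Suppose that $\mu^a\lambda^b=1$ in $\Lambda_n$. Abelianizing, we see that $n$ divides $a$. Then $\lambda^b=1$, and so $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Let $L$ be a full link in $\Sigma\times(0,1)$, given by Theorem~\ref{thm:full}. Perform rim surgery along $L$ with the knot $K$ of Lemma~\ref{lem:knot}. By Theorem~\ref{thm:sphere} we obtain a surface-knot $F$ satisfying (1).

Put $M=(\Sigma\times I)\setminus\bigcup_i\Int V_i$ and $A=q^{-1}(M)\cup E_0$. The boundary of $A$ consists of $Y\times\{0\}$ and the $3$-tori $T_i=S^1\times\partial V_i$. The exterior of $F$ is obtained from $A$ by gluing a copy of $E(K)\times S^1$ to each $T_i$, and its boundary is $Y\times\{0\}$. We take the base point in $Y\times\{0\}$ and join it to each $T_i$ by a path in $A$.

Define a homomorphism
\[
\alpha=(\alpha_1,\alpha_2):\pi_1(A)\to G(F_0)\times\Pi(L).
\]
Here $\alpha_1$ is induced by the inclusion $A\subset S^4\setminus F_0$. The map $\alpha_2$ is induced by the map $A\to M/(\Sigma\times\{1\})$ which is $q$ on $q^{-1}(M)$ and constant on $E_0$. The fundamental group of this quotient space is $\Pi(L)$.

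On $\pi_1(Y\times\{0\})$, the map $\alpha_2$ is $p_*$ followed by the injection (L2), so its kernel is $\langle m\rangle$. Since $\alpha_1(m)$ has order $n$, we have
\begin{equation}\label{eq:inner}
\Ker\big(\pi_1(Y\times\{0\})\to G(F_0)\times\Pi(L)\big)=\langle m^n\rangle .
\end{equation}
Write $\pi_1(T_i)=\langle m_i\rangle\times\pi_1(\partial V_i)$, where $m_i$ is the fiber of $q$. It is a meridian of $F_0$. The same argument with (L3) shows that the kernel of $\alpha$ on $\pi_1(T_i)$ is $\langle m_i^n\rangle$.

On the other side of $T_i$, consider the quotient map
\[
\beta:\pi_1(E(K)\times S^1)\to\Lambda_n\times\Z .
\]
The curve $m_i$ is glued to $\mu$. By Lemma~\ref{lem:knot}, the kernel of $\beta$ on $\pi_1(T_i)$ is also $\langle m_i^n\rangle$.

Thus $\pi_1(T_i)/\langle m_i^n\rangle$ is embedded both in $G(F_0)\times\Pi(L)$ and in $\Lambda_n\times\Z$. Starting from $G(F_0)\times\Pi(L)$, amalgamate a copy of $\Lambda_n\times\Z$ along this subgroup for $i=1,\dots,k$ in turn, and call the result $G^*$. The factors of an amalgamated free product embed in it, so $G(F_0)\times\Pi(L)$ is a subgroup of $G^*$. By van Kampen's theorem, $\alpha$ and the $k$ copies of $\beta$ define a homomorphism $G(F)\to G^*$. It follows from \eqref{eq:inner} that $\Ker\iota_F\subset\langle m^n\rangle$.

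Conversely, since $M$ is connected, $m$ is freely homotopic in $q^{-1}(M)$ to a fiber of $Y\times\{1\}$. The $n$th power of that fiber is null-homotopic in $E_0$. Hence $m^n\in\Ker\iota_F$. The image of $m$ in $G^*$ has order $n$, so this proves (2).

For (3), abelianize $\pi_1(E(K))$ to get maps $\pi_1(E(K)\times S^1)\to\pi_1(q^{-1}(V_i))$, which are compatible with the maps from $\pi_1(T_i)$. Together with $\alpha_1$ they define a homomorphism $G(F)\to G(F_0)$. It is onto, because $\alpha_1$ is onto by general position.
\end{proof}

\section{Applications to non-orientable surface-knots}\label{sec:applications}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every admissible pair $(h,e)$, there are infinitely many non-orientable surface-knots $F$ of genus $h$ and normal Euler number $e$, with mutually non-isomorphic groups, such that the following hold.

{\rm (1)} $\Ker\iota_F=\langle m^2\rangle$.

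{\rm (2)} $F$ is indecomposable, even topologically.

{\rm (3)} $F$ is stably irreducible. Moreover, for any unknotted $U$, the surface-knot $F\#U$ is not a connected sum of surface-knots all of which have Euler characteristic greater than $2-h$.
\end{theorem}

\begin{proof}
Let $F_0$ be the connected sum of an unknotted surface realizing $(h,e)$ and $r$ copies of the spun trefoil. Its meridian has order $2$. Let $F$ be the surface-knot given by Theorem~\ref{thm:faithful}. It satisfies (1), and then (2) and (3) follow from Propositions~\ref{prop:indec} and \ref{prop:stable}.

The group $G(F_0)$ is the group of the connected sum of $r$ trefoils divided by the square of a meridian. Hence $G(F_0)$, and therefore $G(F)$, maps onto the generalized dihedral group $(\Z/3\Z)^r\rtimes\Z/2\Z$. So the minimal number of generators of $G(F)$ tends to infinity with $r$.
\end{proof}

\begin{example}
For $h=2$ and $e=\pm4$, we obtain Klein bottles which are not connected sums of two projective planes, knotted or not. For $h=3$ and $e=\pm2,\pm6$, we obtain surface-knots which are not connected sums of a projective plane with a torus or a Klein bottle. For $h=1$ the assertion (2) is automatic, while (1) gives another proof of the theorem of \cite{HKMN}.
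\end{example}

Next we allow other orders of the meridian. Yoshikawa \cite{Yoshikawa} proved that for every non-negative even integer $n$ there is a Klein bottle $B_n$ in $S^4$ whose meridian has order $n$. His examples have normal Euler number zero, cf.\ \cite[\S1]{HKMN}. The following extends this to all normal Euler numbers, when the genus is large.

\begin{theorem}\label{thm:orders}
For every non-negative even integer $n$ there is a constant $C_n$ with the following property. If $(h,e)$ is admissible and $h\geq C_n|e|+2$, then there is an indecomposable non-orientable surface-knot $F$ of genus $h$ and normal Euler number $e$ such that $\Ker\iota_F=\langle m^n\rangle$. In particular, for $n=0$ the map $\iota_F$ is injective.
\end{theorem}

Besides (G1), we use the following fact \cite[Chapter IV, \S3]{LS}.
\begin{itemize}
\item[(G2)] Every countable group is a subgroup of a finitely generated simple group.
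\end{itemize}

\begin{lemma}\label{lem:euler}
For every non-negative even integer $n$, there are a surface-knot $S_n$ with normal Euler number $2$ and a homomorphism from $G(S_n)$ to a group $\Gamma_n$ which sends the meridian to an element of order $n$.
\end{lemma}

\begin{proof}
Let $U$ be an unknotted surface with $(h,e)=(3,2)$, and put $N=N(U)$ and $Y=\partial N$. Since $U$ is aspherical, the fiber $m$ has infinite order in $\pi_1(Y)$. By (G1), embed $\pi_1(Y)/\langle m^n\rangle$ in a simple acyclic group $\Gamma$. The image $a$ of $m$ has order $n$, and it is conjugate to $a^{-1}$ because $U$ is non-orientable.

Using a mapping cylinder, take a $K(\Gamma,1)$-complex $B$ containing $Y$ such that the inclusion induces our map $\pi_1(Y)\to\Gamma$. Put $\Omega=B\cup_YN$. Then $\pi_1(\Omega)=\Gamma/\ncl{a}$ is trivial. Since $B$ is acyclic, the collapsing map
\[
\kappa:\Omega\to\Omega/B=N/Y
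\]
is a homology isomorphism. Both spaces are simply connected, so $\kappa$ is a homotopy equivalence.

Choose $f:S^4\to\Omega$ such that $\kappa\circ f$ is homotopic to the collapsing map $S^4\to N/Y$. By transversality, we may assume that $S=f^{-1}(U)$ is a closed surface, that $f$ is a bundle map from a tubular neighborhood of $S$ to $N$, and that $f$ sends the exterior of $S$ into $B$. We obtain a homomorphism
\[
\theta:\pi_1(S^4\setminus S)\to\Gamma
\]
which sends every meridian to a conjugate of $a$. Making the homotopy transverse to $U$, we also obtain a cobordism in $S^4\times I$ from $S$ to $U$. The zeros of a generic normal section of such a cobordism form an oriented $1$-manifold, so the two ends have the same total normal Euler number. Thus $S$ has total normal Euler number $2$.

It remains to make $S$ connected. Take a countable subgroup of $\Gamma$ which contains $a$ and the image of $\theta$, and in which the images of all meridians are conjugate to $a$. By (G2), embed it in a finitely generated simple group $\Gamma_n$. Then $\Gamma_n$ is generated by finitely many conjugates of $a$. Add to $S$ a split trivial link of $2$-spheres, and send their meridians to these generators. Now $\theta$ is an epimorphism onto $\Gamma_n$.

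Any two components then have based meridians $u$ and $v$ with $\theta(u)=\theta(v)$. Attach a $1$-handle between these components, along an arc homotopic to the union of the two basing paths. With one of its two framings, the effect on the group is to add the relation $u=v$, cf.\ \cite{Boyle}. So $\theta$ descends to the new group. The new surface is cobordant to the old one and has the same total normal Euler number. Repeating this, we obtain $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Since its normal Euler number is $2$, the surface $S_n$ is non-orientable of odd genus $h_n$. Put $C_n=h_n/2$. For an admissible pair we have $h\equiv e/2\pmod 2$. So the assumption implies that
\[
h=2+h_n|e|/2+2g
\]
for some integer $g\geq0$. Let $F_0$ be the connected sum of $B_n$, $g$ standard tori, and $|e|/2$ copies of $S_n$ or of its mirror image, according to the sign of $e$. It has genus $h$ and normal Euler number $e$.

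The relation $m^n=1$ holds in $G(F_0)$ because of the summand $B_n$. On the other hand, $G(F_0)$ maps to the free product of $G(B_n)$ and $|e|/2$ copies of $\Gamma_n$, amalgamated along the cyclic group of order $n$ generated by the meridian. Hence the meridian of $F_0$ has order $n$. The result follows from Theorem~\ref{thm:faithful} and Proposition~\ref{prop:indec}.
\end{proof}

\begin{remark}
For $e=0$, Theorem~\ref{thm:orders} covers every possible genus. The proof gives no estimate for $C_n$. In particular, when $e\neq0$ and the genus is small, we do not determine which orders other than $2$ can occur.
\end{remark}

\end{document}
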